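\documentclass[a4paper,11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Counting generic packings by deletion and gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract\footnote{Math. class: 05A15, 05A19, 11B73}:
A theorem of Bacher counts the ways of translating a generic family of
subsets of a finite group into disjoint positions. We give a short proof
by induction on the total number of points. Delete a point from one of
the sets. If it cannot be put back, it lies on a second set, and gluing
the two sets at this point produces a smaller generic family. The
resulting recursion is satisfied by Bacher's formula.}

\section{Introduction}

Let $\mathbf S=(\mathcal S_1,\dots,\mathcal S_n)$ be a family of $n\geq 1$
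subsets of a finite group $G$ of order $N$. An $n$-tuple
$(g_1,\dots,g_n)\in G^n$ is a {\it packing} of $\mathbf S$ if no two of the
sets $g_1\mathcal S_1,\dots,g_n\mathcal S_n$ meet. We write
$\alpha(\mathbf S)$ for the number of packings. The group need not be
abelian, and we allow empty sets since they provide a convenient start for
an induction.

Let $e$ be the identity of $G$. The set
$$D(\mathcal S)=\mathcal S^{-1}\mathcal S\setminus\{e\}
=\{c^{-1}d\ \vert\ c,d\in\mathcal S,\ c\not=d\}$$
does not change if $\mathcal S\subset G$ is replaced by a left-translate.
Following \cite{B}, we call $\mathbf S$ {\it generic} if
$$e\not\in D(\mathcal S_{i_1})D(\mathcal S_{i_2})\cdots D(\mathcal S_{i_k})$$
whenever $i_1,\dots,i_k$ are $k\geq 1$ distinct indices, taken in any order.

Bacher \cite[Theorem 2.1]{B} found an explicit formula for
$\alpha(\mathbf S)$ in the generic case. It involves only $N$ and the
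cardinalities of the sets. Our purpose is to derive this formula, in full
generality, from one elementary recursion. The idea is already visible in a
small case.

\medskip
\noindent{\bf Example.}
The family $\{0,1\},\{0,2\},\{0,4\}$ is generic in $\mathbb Z/N\mathbb Z$ for
$N\geq 8$. After deleting the point $4$ from the last set, we have
$(N^2-4N)(N-4)$ packings. We must discard those in which the deleted point
would land on one of the four points of the first two sets. Each of these
four collisions fastens the last set to one of the others. What remains is
a packing of a generic pair of sets with $3$ and $2$ elements, and there
are $N^2-6N$ of these. The original family has thus
$$(N^2-4N)(N-4)-4(N^2-6N)=N^3-12N^2+40N$$
packings.
\medskip

The only earlier proof known to us is the one in \cite{B}. It shows that
the intersection graphs of translates of a generic family come from
hyperforests, and applies M\"obius inversion in the poset of hyperforests.
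This yields a universal series in elementary symmetric functions, subject
to degree restrictions. The series is then identified by means of a
functional equation and a uniqueness theorem. Related enumerations of
hypertrees can be found in \cite{B2} and \cite{GK}. The proof below needs
no graphs, no M\"obius inversion and no existence or uniqueness statement
for a series. It relies on no result from the literature.

Several ingredients have precedents. Our recursion is modelled on deletion
and contraction for chromatic polynomials, see \cite{R}. For a point
deleted from a singleton, it reduces to the observation behind the
functional equation of \cite{B}. The polynomials $q_k$ used below appear,
together with their three-term recurrence, in \cite[Section 11]{B}, where
they serve to produce integer sequences. The first identity of our Lemma
\ref{lemshift} is equivalent to an identity proven coefficientwise in
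\cite[Section 5]{B}, and both identities of that lemma are classical
relations for Charlier polynomials in another normalization. The step which
appears to be new is the use of gluing: it preserves genericity and thus
allows the deletion of a point from a set of any size.

Section \ref{sectmain} states the theorem and deduces it from two
propositions, one giving the recursion for packings and one giving the same
recursion for the formula. They are proven in Sections \ref{sectgluing} and
\ref{sectformula}. Section \ref{sectclosed}, which is not part of the proof,
records a closed formula obtained along the way.


\section{Main result}\label{sectmain}

We recall the coefficients introduced in \cite{B}. For $m\geq 1$, the integer
$t_{i,j}(m)$ is zero unless $i>m$, $j\geq 0$ and $i+j\leq 2m$. Inside this
range it is determined by $t_{2,0}(1)=1$ and, for $m\geq 2$, by
\begin{equation}\label{eqtriangle}
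t_{i,j}(m)=(i-2)t_{i-1,j}(m-1)+t_{i-1,j-1}(m-1)+(i-3)t_{i-2,j}(m-1)\ .
\end{equation}
These integers define the series
\begin{equation}\label{formulaU}
U(x,\sigma_1,\sigma_2,\dots)=
1-\sum_{m=1}^\infty x^m\sum_{i=m+1}^{2m}\sigma_i
\sum_{j=0}^{2m-i}t_{i,j}(m)(-\sigma_1)^j\ .
\end{equation}

\begin{thm}[Bacher]\label{thmU}
Let $\mathbf S=(\mathcal S_1,\dots,\mathcal S_n)$ be a generic family in a
group of finite order $N$, and let $\sigma_k$ be the $k$-th elementary
symmetric function of $\sharp(\mathcal S_1),\dots,\sharp(\mathcal S_n)$. Then
$$\alpha(\mathbf S)=N^nU(N^{-1},\sigma_1,\sigma_2,\dots)\ .$$
\end{thm}

We write $F(s_1,\dots,s_n)$ for $U(x,\sigma_1,\sigma_2,\dots)$ evaluated at
the elementary symmetric functions of $s_1,\dots,s_n$. Since $\sigma_k=0$ for
$k>n$, this is a polynomial in $x,s_1,\dots,s_n$.

Given a family $\mathbf S$ and a point $p\in\mathcal S_n$, we set
$\mathcal S_n'=\mathcal S_n\setminus\{p\}$. {\it Deletion} of $p$ gives the
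family
$$\mathbf S'=(\mathcal S_1,\dots,\mathcal S_{n-1},\mathcal S_n')\ .$$
For $i<n$ and $b\in\mathcal S_i$, {\it gluing} $p$ to $b$ gives the family
$$\mathbf S^{i,b}=(\mathcal S_1,\dots,\mathcal S_{i-1},\
\mathcal S_i\cup bp^{-1}\mathcal S_n',\
\mathcal S_{i+1},\dots,\mathcal S_{n-1})$$
of $n-1$ sets. The theorem rests on two parallel statements.

\begin{prop}\label{propgluing}
If $\mathbf S$ is generic, then each union
$\mathcal S_i\cup bp^{-1}\mathcal S_n'$ is disjoint, the families $\mathbf S'$
and $\mathbf S^{i,b}$ are generic, and
\begin{equation}\label{recalpha}
\alpha(\mathbf S)=\alpha(\mathbf S')
-\sum_{i=1}^{n-1}\sum_{b\in\mathcal S_i}\alpha(\mathbf S^{i,b})\ .
\end{equation}
\end{prop}

\begin{prop}\label{propformula}
For every $n\geq 1$ we have the polynomial identity
\begin{equation}\label{recF}
\begin{split}
F(s_1,\dots,s_{n-1},s+1)={}&F(s_1,\dots,s_{n-1},s)\\
&-x\sum_{i=1}^{n-1}s_i\,F(s_1,\dots,s_i+s,\dots,s_{n-1})\ .
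\end{split}
\end{equation}
\end{prop}

{\bf Proof of Theorem \ref{thmU}}
We set $x=N^{-1}$ and $s_i=\sharp(\mathcal S_i)$, and we use induction on
$\sigma_1=s_1+\dots+s_n$, for all $n$ at once. If $\sigma_1=0$, all sets are
empty and both sides equal $N^n$.

Otherwise we may assume $s_n=s+1\geq 1$, since the order of the sets plays
no role. Choose $p\in\mathcal S_n$. By Proposition \ref{propgluing}, the
families $\mathbf S'$ and $\mathbf S^{i,b}$ are generic, with cardinalities
$(s_1,\dots,s_{n-1},s)$ and $(s_1,\dots,s_i+s,\dots,s_{n-1})$. Both lists
have sum $\sigma_1-1$. The induction hypothesis turns (\ref{recalpha}) into
$$\alpha(\mathbf S)=N^nF(s_1,\dots,s_{n-1},s)
-N^{n-1}\sum_{i=1}^{n-1}s_i\,F(s_1,\dots,s_i+s,\dots,s_{n-1})\ ,$$
and this equals $N^nF(s_1,\dots,s_n)$ by Proposition \ref{propformula}.
\hfill$\Box$


\section{Proof of Proposition \ref{propgluing}:
Deletion and gluing}\label{sectgluing}

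Write $D_j=D(\mathcal S_j)$. The family $\mathbf S'$ is generic because
$D(\mathcal S_n')\subset D_n$.

Fix $i<n$ and $b\in\mathcal S_i$. The translate
$\mathcal T=bp^{-1}\mathcal S_n$ contains $b$ and satisfies
$D(\mathcal T)=D_n$. A second point $c$ of $\mathcal S_i\cap\mathcal T$ would
give $e=(b^{-1}c)(c^{-1}b)\in D_iD_n$, which genericity forbids. Hence
$\mathcal S_i$ and $bp^{-1}\mathcal S_n'=\mathcal T\setminus\{b\}$ are
disjoint, and their union is $\mathcal S_i\cup\mathcal T$.

Two distinct points $c,d$ of this union either lie both in $\mathcal S_i$,
or lie both in $\mathcal T$, or one lies in $\mathcal S_i\setminus\{b\}$ and
the other in $\mathcal T\setminus\{b\}$. Writing
$c^{-1}d=(c^{-1}b)(b^{-1}d)$ in the last case, we get
$$D(\mathcal S_i\cup\mathcal T)\subset
D_i\cup D_n\cup D_iD_n\cup D_nD_i\ .$$
A product violating genericity of $\mathbf S^{i,b}$ consists of at most one
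factor from $D(\mathcal S_i\cup\mathcal T)$ and of factors from sets $D_j$
with distinct indices $j\not=i,n$. By the inclusion above, it would also
violate genericity of $\mathbf S$. Thus $\mathbf S^{i,b}$ is generic.

It remains to count. Every packing of $\mathbf S$ is a packing of
$\mathbf S'$. A packing $(g_1,\dots,g_n)$ of $\mathbf S'$ fails to be a
packing of $\mathbf S$ exactly if
$$g_np=g_ib\qquad\hbox{for some }i<n\hbox{ and some }b\in\mathcal S_i\ .$$
The pair $(i,b)$ is then unique, since
$g_1\mathcal S_1,\dots,g_{n-1}\mathcal S_{n-1}$ are disjoint. For a given pair
$(i,b)$, the condition says that $g_n=g_ibp^{-1}$. With this value of $g_n$ we
have
$$g_i\mathcal S_i\cup g_n\mathcal S_n'=
g_i\left(\mathcal S_i\cup bp^{-1}\mathcal S_n'\right)\ ,$$
and this union is disjoint. Therefore $(g_1,\dots,g_{n-1},g_ibp^{-1})$ is a
packing of $\mathbf S'$ if and only if $(g_1,\dots,g_{n-1})$ is a packing of
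$\mathbf S^{i,b}$. The pair $(i,b)$ accounts thus for exactly
$\alpha(\mathbf S^{i,b})$ failures, which proves (\ref{recalpha}).
\hfill$\Box$


\section{Proof of Proposition \ref{propformula}}\label{sectformula}

We collect the terms of (\ref{formulaU}) by writing
\begin{equation}\label{Uq}
U=1-\sum_{k\geq 2}\sigma_k\,q_k(\sigma_1)\qquad\hbox{with}\qquad
q_k(a)=\sum_{m,j}t_{k,j}(m)\,x^m(-a)^j\ .
\end{equation}
For $m\geq 2$, relation (\ref{eqtriangle}) holds for all integers $i,j$,
since all its terms vanish outside the stated range. It shows that the
polynomials $q_k(a)$ are given by $q_1(a)=0$, $q_2(a)=x$ and
\begin{equation}\label{recq}
q_{k+1}(a)=(k-1-a)x\,q_k(a)+(k-2)x\,q_{k-1}(a)\ ,\qquad k\geq 2\ .
\end{equation}

\begin{lem}\label{lemshift}
For $k\geq 2$ we have
\begin{align}
q_k(a+1)+q_{k+1}(a+1)&=(1-ax)\,q_k(a)\ ,\label{shiftA}\\
q_{k+1}(a+1)&=q_{k+1}(a)-(k-1)x\,q_k(a)\ .\label{shiftB}
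\end{align}
\end{lem}

{\bf Proof} Set $r_1=0$ and $r_k=q_k(a)-(k-2)x\,q_{k-1}(a)$ for $k\geq 2$.
Relation (\ref{recq}) can be rewritten as
\begin{equation}\label{eqr}
r_k+r_{k+1}=(1-ax)\,q_k(a)\ ,\qquad k\geq 2\ .
\end{equation}
Multiplying the definition of $r_k$ by $1-ax$ and using (\ref{eqr}), we get
$$(1-ax)\,r_k=(r_k+r_{k+1})-(k-2)x\,(r_{k-1}+r_k)\ ,\qquad k\geq 2$$
(the last term is zero for $k=2$). In other words,
$$r_{k+1}=(k-2-a)x\,r_k+(k-2)x\,r_{k-1}\ ,$$
which is (\ref{recq}) with $a+1$ in place of $a$. Since $r_1=0$ and $r_2=x$,
we have $r_k=q_k(a+1)$ for all $k$. Now (\ref{shiftA}) is (\ref{eqr}), and
(\ref{shiftB}) is the definition of $r_{k+1}$.\hfill$\Box$

\medskip
{\bf Proof of Proposition \ref{propformula}}
Let $\tau_k$ be the $k$-th elementary symmetric function of
$s_1,\dots,s_{n-1}$ and set $a=\tau_1+s$. The arguments of $F$ have sum $a+1$
on the left side of (\ref{recF}), and sum $a$ in every term on the right side.

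Appending an entry $z$ to $s_1,\dots,s_{n-1}$ changes $\tau_k$ into
$\tau_k+z\tau_{k-1}$. Increasing $s_i$ by $s$ changes $\tau_k$ into
$\tau_k+s\,\partial\tau_k/\partial s_i$. Since $\tau_k$ is homogeneous of
degree $k$, we have
$$\sum_{i=1}^{n-1}s_i\left(\tau_k+s\frac{\partial\tau_k}{\partial s_i}\right)
=(\tau_1+ks)\tau_k=\big(a+(k-1)s\big)\tau_k\ .$$
By (\ref{Uq}), the left and right sides of (\ref{recF}) are therefore
\begin{align*}
L&=1-\sum_{k\geq 2}\big(\tau_k+(s+1)\tau_{k-1}\big)q_k(a+1)\ ,\\
R&=1-x\tau_1-\sum_{k\geq 2}
\Big(\tau_k+s\tau_{k-1}-x\big(a+(k-1)s\big)\tau_k\Big)q_k(a)\ .
\end{align*}
Shifting the index in the terms containing $\tau_{k-1}$ and using $q_2=x$,
we obtain
\begin{align*}
L&=1-(s+1)x\tau_1-\sum_{k\geq 2}\tau_k
\Big(q_k(a+1)+q_{k+1}(a+1)+s\,q_{k+1}(a+1)\Big),\\
R&=1-(s+1)x\tau_1-\sum_{k\geq 2}\tau_k
\Big((1-ax)q_k(a)+s\big(q_{k+1}(a)-(k-1)xq_k(a)\big)\Big).
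\end{align*}
The two sums agree term by term by Lemma \ref{lemshift}.\hfill$\Box$

\medskip
The proof of Theorem \ref{thmU} is now complete.


\section{A closed formula}\label{sectclosed}

Lemma \ref{lemshift} also removes the recursively defined integers
$t_{i,j}(m)$ from the answer.

\begin{prop}\label{propclosed}
In the situation of Theorem \ref{thmU} we have
$$\alpha(\mathbf S)=N^n-\sum_{k=0}^{n-2}\sigma_{k+2}\sum_{l=0}^k(-1)^{k-l}
\binom{k}{l}N^{n-1-l}\prod_{h=1}^l(N-\sigma_1+h)\ .$$
\end{prop}

{\bf Proof} Set $\pi_l(a)=\prod_{h=1}^l\big(1+(h-a)x\big)$. By Theorem
\ref{thmU} and (\ref{Uq}), it suffices to show that
\begin{equation}\label{qclosed}
q_{k+2}(a)=x\sum_{l=0}^k(-1)^{k-l}\binom{k}{l}\pi_l(a)\ .
\end{equation}
This holds for $k=0$. Identity (\ref{shiftA}) gives
$q_{k+3}(a)=\pi_1(a)q_{k+2}(a-1)-q_{k+2}(a)$, and we have
$\pi_1(a)\pi_l(a-1)=\pi_{l+1}(a)$. Formula (\ref{qclosed}) follows by
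induction on $k$ from Pascal's rule.\hfill$\Box$

\begin{rem}
In terms of the Charlier polynomials
$C_k(z;\mu)={}_2F_0(-k,-z;;-1/\mu)$, Formula (\ref{qclosed}) reads
$$q_{k+2}(a)=(-1)^kN^{-1}C_k(a-N-1;-N)$$
for $x=N^{-1}$. Identities (\ref{shiftA}) and (\ref{shiftB}) become the
backward and forward shift relations of these polynomials, see
\cite[Section 1.12]{KS}.
\end{rem}


\begin{thebibliography}{99}

\bibitem{B} R. Bacher, {\it Counting packings of generic subsets in finite
groups}, Electron. J. Combin. {\bf 19} (2012), no. 3, Paper 7;
arXiv:1011.0975.

\bibitem{B2} R. Bacher, {\it On the enumeration of labelled hypertrees and of
labelled bipartite trees}, arXiv:1102.2708.

\bibitem{GK} I.M. Gessel, L.H. Kalikow, {\it Hypergraphs and a functional
equation of Bouwkamp and de Bruijn}, J. Combin. Theory Ser. A {\bf 110}
(2005), no. 2, 275--289.

\bibitem{KS} R. Koekoek, R.F. Swarttouw, {\it The Askey-scheme of
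hypergeometric orthogonal polynomials and its $q$-analogue}, Report 98-17,
Delft University of Technology (1998).

\bibitem{R} R.C. Read, {\it An introduction to chromatic polynomials},
J. Combin. Theory {\bf 4} (1968), 52--71.

\end{thebibliography}
\end{document}
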